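\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\wt}{\widetilde}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
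\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution for polynomial matrix equations]
{Criteria for equidistribution of solutions of polynomial equations on matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which noncommutative polynomials $f$ take equidistributed values on the algebras $M_n(\BF_q)$, for large $n$ and large characteristic. There are exactly three obstructions: the trace of $f$ is constant, $f$ is composite, or $\det(f-\al)$ is a proper power for some scalar $\al$. The criterion follows from a description of the irreducible components of the general fibre of $f$. We also show that every nonzero Lie polynomial is equidistributed on $\fsl_n(\BF_q)$ in the same range.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

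Let $f$ be a polynomial with integer coefficients in noncommuting variables, and consider the matrix equation
\begin{equation}\label{eq:main}
f(X_1,\dots,X_d)=A
\end{equation}
over a large finite field. One would like to know when the number of its solutions is nearly the same for nearly all $A$. Bandman and Kunyavski\u\i\ \cite{BK} put this question in three settings:
\begin{itemize}
\item group words, evaluated on a Chevalley group;
\item Lie polynomials, evaluated on a simple Lie algebra;
\item associative polynomials, evaluated on a full matrix algebra.
\end{itemize}
For words in two letters on $\SL(2,q)$ they showed that the only obstruction is a decomposition of the trace polynomial. Their paper ends with the problem of treating general polynomials on matrix algebras. We solve this problem for all matrices of sufficiently large size, in large characteristic.

The first setting has since received much attention. Larsen, Shalev and Tiep \cite{LST} related equidistribution of a word to the irreducibility of its generic fibre and established it for products of two disjoint words. Larsen \cite{La} proved it for almost all words; see \cite{BG} for a survey. In the other two settings, convolution powers were studied by Glazer and Hendel \cite{GH}, while the work on a single polynomial has mostly concerned its image. Lie polynomials which are not identities of $\fsl_2$ are dominant \cite{BGKP}. For associative polynomials we refer to \cite{KBMRY}, \cite{Sp}. It is now known that on $M_n(\BC)$, for large $n$, a nonconstant polynomial takes values with simple spectrum (Bre\v sar and Vol\v ci\v c \cite{BV}), and that the image of a multilinear polynomial is a vector space \cite{LK}.

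The results closest to ours are the free Bertini theorem of Vol\v ci\v c \cite{Vo} and the irreducibility theorem of Helton, Klep and Vol\v ci\v c \cite{HKV}. Together they say that if $f$ is not composite, then prescribing {\it one} general eigenvalue of $f(X_1,\dots,X_d)$ defines an irreducible variety. Equation \eqref{eq:main} amounts to prescribing {\it all} $n$ eigenvalues, and then new obstructions appear. The polynomials $xy-yx$ and $x^2y^2$ are not composite, but the values of the first have trace zero and those of the second have square determinant.

Our main result (Theorem \ref{th:crit}) says that there is nothing else: composition, the trace and the determinant account for every failure of equidistribution. Its geometric form (Theorem \ref{th:fibre}) identifies the components of the general fibre. This gives the limit distribution when the determinant obstruction is present, and shows that a polynomial which takes almost all values takes them almost equally often. In the second setting there is no obstruction at all on $\fsl_n$ for large $n$ (Theorem \ref{th:lie}).

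The results are stated in Section \ref{sec:results}, and the criterion is proved in Section \ref{sec:proofs}. The idea is to let eigenvalues of different direct summands collide. This shows that every relation among the eigenvalues has the form $\sum g(\la_i)\,d\la_i=0$, much as in the converse of Abel's theorem, and that the covering formed by the components of the fibres is abelian. The functions $g$ and the abelian coverings that can occur are found in Section \ref{sec:symb}, by evaluating $f$ on formal pseudodifferential operators. That device goes back to Makar-Limanov \cite{ML}. Lie polynomials are treated in Section \ref{sec:lie}.

\section{Main results}\label{sec:results}

We use the notion of equidistribution from \cite{GS} and \cite{BK}.

\begin{definition}
Let $p$ be a prime. A family of maps $P_q\colon X_q\to Y_q$ of finite sets, indexed by the powers $q$ of $p$, is {\em $p$-equidistributed} if there are numbers $\varepsilon(q)\to0$ such that
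$$\left|\#P_q^{-1}(y)-\frac{\#X_q}{\#Y_q}\right|<\varepsilon(q)\frac{\#X_q}{\#Y_q}$$
for all $y\in Y_q$ with at most $\varepsilon(q)\#Y_q$ exceptions. A polynomial $f\in\BZ\langle x_1,\dots,x_d\rangle$ is {\em $p$-equidistributed on $M_n$} if this holds for the maps $M_n(\BF_q)^d\to M_n(\BF_q)$ which it induces.
\end{definition}

Put $F=\BC\langle x_1,\dots,x_d\rangle$ and $X_n=M_n(\BC)^d$. The obstructions are the following properties of a nonconstant element $f\in F$.

\begin{definition}
We call $f$ {\em composite} if $f=h(g)$ with $g\in F$, $h\in\BC[z]$ and $\deg h\ge2$. We call $f$ {\em trace-constant} if $f-f(0)$ is a sum of commutators.
\end{definition}

Traces of cyclically inequivalent monomials are linearly independent on $X_n$ for large $n$. So $f$ is trace-constant if and only if $\tr f$ is constant on $X_n$ for infinitely many $n$.

An {\em atom} is a nonconstant element of $F$ which is not a product of two nonconstant elements. Atoms $\phi$, $\phi'$ are {\em stably associated} if $\diag(\phi',1,\dots,1)=U\diag(\phi,1,\dots,1)U'$ for some invertible matrices $U$, $U'$ over $F$.

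\begin{definition}
For $\al\in\BC$, write $f-\al$ as a product of atoms and sort the factors into classes under stable association. Let $k_\al$ be the greatest common divisor of the sizes of the classes. We call $\al$ a {\em multiple value} of $f$ if $k_\al\ge2$.
\end{definition}

We need three known facts.

\begin{theorem}\label{th:known}\leavevmode
\begin{enumerate}
\item[(i)] \cite{Vo} If $f$ is not composite, then $f-\al$ is an atom for all but finitely many $\al\in\BC$.
\item[(ii)] \cite{HKV} If $\phi$ is an atom, then $\det\phi$ is an irreducible polynomial on $X_n$ for all large $n$.
\item[(iii)] \cite{HKV} Two atoms are stably associated if and only if they are singular at the same tuples of matrices, of all sizes.
\end{enumerate}
\end{theorem}

Stably associated atoms have proportional determinants. Conversely, suppose that the determinants of two atoms are proportional for infinitely many $n$. Adding a general direct summand to a given tuple, we see from (iii) that the atoms are stably associated. Hence, for large $n$, the number $k_\al$ is the largest $k$ such that $\det(f-\al)$ is a $k$-th power in $\BC[X_n]$. In particular, it does not depend on the factorization.

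\begin{example}\label{ex}
The polynomials $x^2y^2$ and $(1+xy)(1+yx)$ are not composite, and both have $k_0=2$. A polynomial of degree one in some variable is not composite and has no multiple value, because exactly one atom in $f-\al$ involves that variable.
\end{example}

We can now state the criterion.

\begin{theorem}\label{th:crit}
Let $f\in\BZ\langle x_1,\dots,x_d\rangle$ be nonconstant. There is $N=N(f)$ such that for every $n\ge N$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is $p$-equidistributed on $M_n$ for all but finitely many $p$;
\item[(b)] $f$ is $p$-equidistributed on $M_n$ for infinitely many $p$;
\item[(c)] $f$ is not trace-constant, is not composite, and has no multiple value.
\end{enumerate}
If they hold, one can take $\varepsilon(q)=O(q^{-1/2})$, with a constant depending only on $f$ and $n$.
\end{theorem}

It is deduced from the following theorem. Throughout, ``general'' means ``in a suitable nonempty Zariski open subset''.

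\begin{theorem}\label{th:fibre}
Let $f\in F$ be neither composite nor trace-constant. Then $f$ has at most one multiple value $\al$. Put $k=k_\al$ if it exists; otherwise put $k=1$ and $\al=0$. For all large $n$ the map $f\colon X_n\to M_n(\BC)$ is dominant, and its general fibre has exactly $k$ irreducible components. They are distinguished by the values of a polynomial $k$-th root of $\det(f-\al)$.
\end{theorem}

\begin{corollary}\label{cor:law}
Let $f$ be as in Theorem $\ref{th:fibre}$, with integer coefficients, and let $n$ be large. Then $\al\in\BQ$, and there is $\kappa\in\BQ^*$ with the following property. For all but finitely many $p$, all powers $q$ of $p$, and all $A\in M_n(\BF_q)$ with $O(q^{n^2-1})$ exceptions, equation \eqref{eq:main} has
$$\bigl(\#\{z\in\BF_q:\kappa z^k=\det(A-\al)\}+O(q^{-1/2})\bigr)\,q^{(d-1)n^2}$$
solutions. The implied constants depend only on $f$ and $n$.
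\end{corollary}

\begin{corollary}\label{cor:many}
Let $f$ and $n$ be as in Theorem $\ref{th:crit}$. Suppose that for infinitely many $p$ the proportion of values of $f$ in $M_n(\BF_{p^e})$ tends to $1$ as $e\to\infty$. Then $f$ is $p$-equidistributed on $M_n$ for all but finitely many $p$.
\end{corollary}

For a sum of commutators the natural target is $\fsl_n$.

\begin{theorem}\label{th:lie}
Let $f\in\BZ\langle x_1,\dots,x_d\rangle$ be nonzero. In each of the following cases, for every large $n$ the indicated family is $p$-equidistributed for all but finitely many $p$:
\begin{enumerate}
\item[(a)] $f$ is a sum of commutators whose leading homogeneous part is an atom, and the maps are $M_n(\BF_q)^d\to\fsl_n(\BF_q)$;
\item[(b)] $f$ is a Lie polynomial, and the maps are $\fsl_n(\BF_q)^d\to\fsl_n(\BF_q)$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

Fix $f\in F$ of degree $r\ge1$. By Amitsur's theorem on generic matrices \cite{Ro}, a nonzero $b\in F$ satisfies $\det b\not\equiv0$ on $X_n$ when $n>\deg b$. Applying this to the leading homogeneous part, we see that $\det b$ has degree $n\deg b$.

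For $V\in X_l$, $V'\in X_m$ and a $d$-tuple $\de$ of $l\times m$ matrices, we have
\begin{equation}\label{eq:L}
f\begin{pmatrix}V&\de\\0&V'\end{pmatrix}=\begin{pmatrix}f(V)&L_{V,V'}(\de)\\0&f(V')\end{pmatrix},\qquad
L_{V,V'}(\de)=\sum_{i,j}a_{ij}(V)\,\de_i\,b_{ij}(V').
\end{equation}
Here, for fixed $i$, the products $a_{ij}x_ib_{ij}$ run over the terms of $f$ with a marked occurrence of $x_i$. The map $L_{V,V}$ is the differential of $f$ at $V$. Put
$$C(V)=\{\xi\in M_l(\BC):\tr(\xi L_{V,V}(\de))=0\text{ for all }\de\}.$$
Taking $\de_i=[y,V_i]$, we see that every $\xi\in C(V)$ commutes with $f(V)$. By eigenvalues of $V$ we always mean those of $f(V)$. If they are distinct, then $\xi$ is determined by the scalars $\xi_i$ by which it acts on the eigenlines, and $C(V)$ is the space of linear relations $\sum\xi_i\,d\la_i=0$ among the differentials of the eigenvalues.

\begin{lemma}\label{lem:res}
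Let $X'\to X\to Y$ be morphisms of irreducible varieties such that $X$ is smooth and $X'$ dominates $Y$. Then the algebraic closure of $\BC(Y)$ in $\BC(X)$ embeds in $\BC(X')$ over $\BC(Y)$.
\end{lemma}

\begin{proof}
The local ring of $X$ at the image of the generic point of $X'$ contains $\BC(Y)$ and is integrally closed. So it contains the algebraic closure in question, which then injects into the residue field.
\end{proof}

Let $H_\la\subset X_n$ be the hypersurface $\det(f-\la)=0$.

\begin{lemma}\label{lem:level}
Suppose that $n\ge r+2$ and that $\det(f-\la)$ is irreducible on $X_n$.
\begin{enumerate}
\item[(a)] If $\mu\ne\la$, then $\mu$ is not an eigenvalue of a general $V'\in H_\la$.
\item[(b)] Fix $V\in X_l$, a nonzero row $v$ and a nonzero column $u$ of size $l$. For general $V'\in H_\la$ and all nonzero columns $u'$ and rows $v'$ of size $n$, the linear forms
$$\de\mapsto v\,L_{V,V'}(\de)\,u',\qquad \de'\mapsto v'L_{V',V}(\de')\,u$$
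are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomials $\det(f-\la)$ and $\det(f-\mu)$ have the same leading form. If the first divides the second, they are equal. Restricting to the tuples $U\oplus0$ with $U\in X_{n-1}$ and comparing leading forms, we get $f(0)-\la=f(0)-\mu$.

(b) Choose $i$ such that some term of $f$ of degree $r$ begins with $x_i$, and a column $e$ with $ve=1$. Take $\de_i=ez$, where $z$ is an arbitrary row, and let the other components of $\de$ vanish. The first form then equals $z\,b(V')u'$, where $b=\sum_j(v\,a_{ij}(V)e)\,b_{ij}\in F$. The terms with $\deg a_{ij}>0$ contribute only in degrees below $r-1$, so $b$ has degree exactly $r-1$. Thus $\det b$ is nonzero of degree less than $nr$, and $b(V')$ is invertible for general $V'\in H_\la$. The second form is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:fibre}$]
In Steps 1 and 2 we assume only that $f$ is not composite.

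\medskip

{\bf Step 1. Collisions and the monodromy of the eigenvalues.}

\medskip

By Theorem \ref{th:known} there are $\la$ and $n_0\ge r+2$ such that $\det(f-\la)$ is irreducible on $X_n$ for all $n\ge n_0$. Irreducibility is an open condition among polynomials of a given degree. So for each $n\ge n_0$ it holds for all but finitely many $\la$. No eigenvalue is constant on $X_n$, hence the characteristic polynomial of $f$ is irreducible over $\BC(X_n)$. Therefore a general $V\in X_n$ has distinct eigenvalues, and their monodromy group is transitive.

Let $X_n^{(j)}$ be the variety of tuples $(V;\la_1,\dots,\la_j)$, where the $\la_i$ are distinct simple eigenvalues of $V$. It is \'etale over $X_n$, hence smooth. Put $\wt X_n=X_n^{(n)}$. We have seen that $\la_1\colon X_n^{(1)}\to\BA^1$ is dominant with irreducible general fibre.

Let $l,m\ge n_0$. Take a general $V\in X_l$, one of its eigenvalues $\la$, and a general $V'\in H_\la\subset X_m$. Both have distinct eigenvalues, and by Lemma \ref{lem:level}(a) they share only $\la$. All these eigenvalues can be made to avoid a given finite set. Let $u,u'$ and $v,v'$ be right and left eigenvectors for $\la$, with $vu=v'u'=1$. By Lemma \ref{lem:level}(b) there are $\de,\de'$ with
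$$\gamma=(vL_{V,V'}(\de)u')\,(v'L_{V',V}(\de')u)\ne0 .$$
By first order perturbation theory, the two eigenvalues of $\blk{V}{s\de}{t\de'}{V'}$ near $\la$ have discriminant $4\gamma st+O(s^2t^2)$. So in a small ball around $V\oplus V'$ these two eigenvalues are interchanged by the monodromy, and the others are single-valued. We call $V\oplus V'$, and also its sum with a further general summand, a {\em collision point}.

Take as base point a direct sum with distinct eigenvalues in this ball. The monodromy group then contains a product of transitive groups on the two blocks, and a transposition joining the blocks. It therefore contains all transpositions joining the blocks. Thus for $n\ge2n_0$ the variety $\wt X_n$ is irreducible, and $\BC(\wt X_n)/\BC(X_n)$ is Galois with group $\fS_n$.

We record two consequences. First,
\begin{equation}\label{eq:jfold}
X_n^{(j)}\to\BA^j\text{ is dominant with irreducible general fibre if }n\ge\max(2,j)\,n_0 .
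\end{equation}
This follows from Lemma \ref{lem:res}, applied to direct sums of $j$ blocks with one marked eigenvalue in each. Second,
\begin{equation}\label{eq:one}
\BC(\la_1)\text{ is algebraically closed in }\BC(\wt X_n)\text{ if }n\ge3n_0 .
\end{equation}
Indeed, let $K$ be its algebraic closure there. The stabilizer $\fS_{n-1}$ of the first index acts on $K$, with fixed field $\BC(\la_1)$ by \eqref{eq:jfold}. Take a collision point at which $\la_1$ belongs to the third summand and has a general value. Near it, a primitive element of $K$ is a holomorphic function of $\la_1$, so it is fixed by the local transposition. The kernel of the action of $\fS_{n-1}$ on $K$ is normal and contains a transposition. Hence the action is trivial, and $K=\BC(\la_1)$.

\medskip

{\bf Step 2. Relations among the eigenvalues.}

\medskip

For $n\ge n_0$ let $c(n)$ be the codimension of the closure of $f(X_n)$. Then $\dim C(V)\ge c(n)$ for all $V\in X_n$, with equality for general $V$. Also, $c(n)$ is the codimension of the closure $Y_n$ of the set of characteristic polynomials of the values of $f$. The irreducible variety $Y_{n+1}$ properly contains $(\la-f(0))Y_n$, so $c(n+1)\le c(n)$. Let $c$ be the eventual value of $c(n)$. We claim that
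\begin{equation}\label{eq:dom}
c=1\text{ if $f$ is trace-constant, and }c=0\text{ otherwise.}
\end{equation}
It suffices to show that $c\ge1$ implies that $c=1$ and $f$ is trace-constant. Assume $c\ge1$, and let $l$ be large.

For general $V\in X_l$, the space $C(V)$ projects isomorphically to some set of $c$ coordinates $\xi_i$. By Step 1, it does so for every such set. So there are rational functions $g_1,\dots,g_c$ on $X_l^{(c+1)}$, with marked eigenvalues $\la_0,\dots,\la_c$, such that
\begin{equation}\label{eq:hyp}
\xi_0=g_1\xi_1+\dots+g_c\xi_c\qquad\text{for all }\xi\in C(V).
\end{equation}
Let us show that these functions depend only on $\la_0,\dots,\la_c$.

Take a general pair $V,V'$ in a general fibre of $X_l^{(c+1)}\to\BA^{c+1}$; this fibre is irreducible by \eqref{eq:jfold}. Any $c+2$ eigenvalues are algebraically independent, again by \eqref{eq:jfold}, so $V$ and $V'$ share only the marked ones. Denote the marked eigenvectors by $u_i,v_i,u_i',v_i'$. The $c+1$ forms $v_iL_{V,V'}(\de)u_i'$ are linearly independent, and so are the forms $v_i'L_{V',V}(\de')u_i$. This is an open condition, and it holds for $V'=V$, where the forms are the $d\la_i$.

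Let $\wt V=\blk{V}{\de}{0}{V'}$ with $\de$ general. Each marked eigenvalue gives a Jordan block of size two in $f(\wt V)$, so $f(\wt V)$ is a cyclic matrix. Hence every element of $C(\wt V)$ is a polynomial in $f(\wt V)$. Its diagonal blocks $\xi,\xi'$ lie in $C(V)$ and $C(V')$, and they satisfy $\xi_i=\xi_i'$ for $0\le i\le c$. If both vanish, the remaining block has the form $\sum\gamma_iu_iv_i'$. Varying the lower left block of $\wt V$, we get $\sum\gamma_i\,v_i'L_{V',V}(\de')u_i=0$ for all $\de'$, so all $\gamma_i$ vanish. Thus $C(\wt V)$ embeds in the intersection of the two hyperplanes \eqref{eq:hyp} in $\BC^{c+1}$ attached to $V$ and $V'$. Since $\dim C(\wt V)\ge c$, these hyperplanes coincide. So each $g_j$ is constant on general fibres, which means that $g_j\in\BC(\la_0,\dots,\la_c)$.

Since any unmarked eigenvalue can play the role of $\la_0$, we obtain on $\wt X_l$ the identities
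\begin{equation}\label{eq:abel}
d\la_j+\sum_{i>c}g_j(\la_i;\la_1,\dots,\la_c)\,d\la_i=0,\qquad j=1,\dots,c .
\end{equation}
The differentials $d\la_1,\dots,d\la_c$ are independent. So the $g_j$, as functions of their first argument, are linearly independent over $\BC(\la_1,\dots,\la_c)$.

For large $m$ put
$$G_m=\{g\in\BC(\la):\tr\bigl(g(f)\,df\bigr)=0\text{ on }X_m\}.$$
Take $l$ much larger than $m$, and restrict \eqref{eq:abel} to the sums $V_0\oplus U$. Here $V_0$ is a fixed general tuple carrying $\la_1,\dots,\la_c$, and $U$ varies in $X_m$. This gives $\dim G_m\ge c$. On the other hand, $c+1$ linearly independent functions have independent vectors of values at $c+1$ algebraically independent eigenvalues. As $\dim C(U)=c$ for general $U$, we conclude that $\dim G_m=c$. Restriction to direct sums also gives $G_{m'}\subset G_m$ for $m'\ge m+n_0$. So $G_m$ lies in $G_{m'}$ for all large $m'$. By Proposition \ref{prop:trace} below, it consists of constants. Hence $c=1$ and $\tr f$ is constant for all large sizes. This proves \eqref{eq:dom}.

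\medskip

{\bf Step 3. The branch locus.}

\medskip

From now on $f$ is not trace-constant. Choose $n_1\ge3n_0$ such that $\wt X_n\to\BA^n$ is dominant for $n\ge n_1$. Let $E_n$ be the algebraic closure of $\BC(\la_1,\dots,\la_n)$ in $\BC(\wt X_n)$, and let $Z_n$ be the normalization of $\BA^n$ in $E_n$. The group $\fS_n$ acts on $Z_n$ compatibly with its action on $\BA^n$.

Let $n=l+m$ with $l,m\ge n_1$. Direct sums dominate $\BA^n$. By Lemma \ref{lem:res}, there is an embedding
\begin{equation}\label{eq:prod}
E_n\hookrightarrow\BC(Z_l\times Z_m)\quad\text{over }\BC(\la_1,\dots,\la_n).
\end{equation}
So the equation of each component of the branch divisor of $Z_n\to\BA^n$ involves either only the first $l$ coordinates, or only the last $m$. The set of these components is stable under $\fS_n$. Therefore each equation involves a single coordinate.

It follows that for $n\ge2n_1$ the covering $Z_n$ is \'etale over $(\BC\setminus S)^n$ for some finite set $S$. By \eqref{eq:prod} and induction, a set that serves for $2n_1\le n<4n_1$ serves for all $n\ge2n_1$. We enlarge it to contain all $\al$ such that $f-\al$ is not an atom.

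\medskip

{\bf Step 4. The covering is abelian.}

\medskip

Put $\Pi=\pi_1(\BC\setminus S)$. The covering $Z_n$ corresponds to a subgroup $\Gamma_n\subset\Pi^n$ of finite index, and each permutation of the coordinates takes $\Gamma_n$ to a conjugate subgroup. Let $l=2n_1$ and $n\ge2l$. By \eqref{eq:prod}, $\Gamma_n$ contains a conjugate of $\Gamma_l\times\{1\}$. By \eqref{eq:one}, $\Gamma_l$ projects onto each factor. Hence, for every set $I$ of $l$ indices, the group $\Gamma_n\cap\Pi^I$ projects onto each factor with index in $I$.

We now use a standard trick for subdirect products (cf.\ \cite{BHMS}). Given $i$, choose two such sets $I$, $J$ with $I\cap J=\{i\}$. Commutators of elements of $\Gamma_n\cap\Pi^I$ with elements of $\Gamma_n\cap\Pi^J$ are supported at $i$, and they yield every commutator there. So $\Gamma_n\supset[\Pi,\Pi]^n$, and $\Gamma_n$ is the preimage of an $\fS_n$-invariant subgroup $M\subset(\BZ^S)^n$.

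For each $e\in\BZ^S$, the group $M$ contains a vector with first entry $e$ and last entry $0$. Subtracting its image under the transposition $(1\,n)$, we get $(e,0,\dots,0,-e)\in M$. Thus $M$ contains the kernel of the summation map $(\BZ^S)^n\to\BZ^S$. By Kummer theory, $E_n$ is generated over $\BC(\la_1,\dots,\la_n)$ by elements $\rho$ satisfying equations of the form
\begin{equation}\label{eq:rad}
\rho^{\,t}=\prod_{\al\in S}\det(f-\al)^{e_\al},\qquad t\ge1,\quad e_\al\ge0 .
\end{equation}

\medskip

{\bf Step 5. The components of the fibre.}

\medskip

The group $\fS_n$ acts on such a $\rho$ by a character. Near a collision point with no eigenvalue in $S$, the function $\rho$ is single-valued. So the character is trivial on a transposition, and hence trivial. Thus $\rho\in\BC(X_n)$, and by \eqref{eq:rad} it is a polynomial.

Let $n$ be so large that the atoms occurring in the polynomials $f-\al$, $\al\in S$, have irreducible determinants, which are proportional only for stably associated atoms. Then \eqref{eq:rad} means that each class of atoms occurs in $\prod(f-\al)^{e_\al}$ with multiplicity divisible by $t$. By Proposition \ref{prop:mult} below, $f$ has at most one multiple value, and $t$ divides $e_\al$ for all $\al$ but at most one. For that remaining $\al$, the polynomial $\det(f-\al)^{e_\al}$ is itself a $t$-th power, so $t$ divides $e_\al k_\al$.

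Now let $\al$ and $k$ be as in the theorem, and let $\rho_0^k=\det(f-\al)$ with $\rho_0\in\BC[X_n]$. We have shown that $E_n=\BC(\la_1,\dots,\la_n)(\rho_0)$. Let $\chi(A)$ denote the characteristic polynomial of a matrix $A$. Taking $\fS_n$-invariants, we find that the algebraic closure in $\BC(X_n)$ of the field of coefficients of $\chi(f)$ is generated by $\rho_0$. Its degree is $k$, because $\det(A-\al)$ is an irreducible polynomial in the coefficients of $\chi(A)$.

So the general fibre of $\chi\circ f$ has $k$ components, distinguished by $\rho_0$. For general $A$, the fibre of $\chi\circ f$ over $\chi(A)$ is $\GL_n\times^Tf^{-1}(A)$, where $T$ is the centralizer of $A$. Since $T$ is connected, its components correspond to those of $f^{-1}(A)$. Theorem \ref{th:fibre} is proved.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:law}$]
The multiple value is unique, so it is fixed by all automorphisms of $\BC$ and is rational. Normalizing a leading coefficient of $\rho_0$, we get $\det(f-\al)=\kappa\rho^k$ with $\kappa\in\BQ^*$ and $\rho$ defined over $\BQ$. By Theorem \ref{th:fibre}, the morphism
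$$(f,\rho)\colon X_n\to\{(A,z):\kappa z^k=\det(A-\al)\}$$
has geometrically irreducible generic fibre, of dimension $(d-1)n^2$. These properties spread out. So there is a nonzero integer polynomial $R(A)$ such that, in all but finitely many characteristics, the fibres over the points with $R(A)\ne0$ are geometrically irreducible of that dimension. It remains to apply the Lang--Weil estimate \cite{LW} to these fibres, whose degrees are bounded.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:crit}$ and Corollary $\ref{cor:many}$]
Corollary \ref{cor:law} with $k=1$ shows that (c) implies (a), with the stated error term. Clearly (a) implies (b). To finish both proofs, we show that if (c) fails, then for all but finitely many $p$ the polynomial $f$ omits a positive proportion of $M_n(\BF_q)$ for infinitely many powers $q$ of $p$.

{\bf Case 1.} $f$ is trace-constant. Its values lie in a hyperplane.

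{\bf Case 2.} $f$ has a multiple value $\al$. It is unique by Proposition \ref{prop:mult}, so as above $\det(f-\al)=\kappa\rho^k$ over $\BQ$, with $k\ge2$. When $q\equiv1\pmod k$, a proportion at least $1-1/k+o(1)$ of the matrices is omitted.

{\bf Case 3.} $f=h(g)$ with $\deg h\ge2$. We argue as in \cite{BK}. For large $p$, the decomposition specializes to one over a finite field of characteristic $p$, with $h$ of the same degree, less than $p$. Enlarging this field, we may assume that $h$ is not injective on it. By \cite{Wa}, on each finite extension $\BF_q$ the polynomial $h$ omits at least $(q-1)/\deg h$ values. Suppose that $A$ has $n$ distinct eigenvalues in $\BF_q$, one of which is omitted. Then $A\ne h(B)$ for all $B\in M_n(\BF_q)$, since such a $B$ would commute with $A$ and be diagonalizable over $\BF_q$. These matrices $A$ form a proportion at least $1/(n!\deg h)+o(1)$.
\end{proof}

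\section{Symbols of noncommutative polynomials}\label{sec:symb}

In this section $f\in F$ is any nonconstant polynomial. We attach to it a commutative polynomial $\bar f$, and use $\bar f$ to prove the two statements needed above.

Let $\mathcal J$ be the polynomial ring over $\BC$ in the variables $u_i^\beta$ ($1\le i\le d$) and $w^\beta$, where $\beta\in\BN^2$. We regard them as the partial derivatives $\partial^\beta u_i$, $\partial^\beta w$ with respect to two commuting derivations $\partial_1,\partial_2$. Let $\mathcal Q$ be the field of fractions of $\mathcal J$. The Puiseux series in $\hbar$ over $\mathcal Q$ form a division algebra $\mathcal D$ under the usual product of symbols
$$A*B=\sum_{j\ge0}\frac{\hbar^j}{j!}\,\partial_1^jA\;\partial_2^jB .$$
The leading coefficient is a homomorphism $\sigma\colon\mathcal D^*\to\mathcal Q^*$. Integration by parts shows that all coefficients of a commutator $A*B-B*A$ lie in the space $\partial_1\mathcal Q+\partial_2\mathcal Q$ of {\em divergences}.

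The homomorphism $F\to\mathcal D$, $x_i\mapsto u_i$, is injective. Indeed, substituting polynomials in two variables for the $u_i$ and putting $\hbar=1$, we obtain all evaluations in the Weyl algebra, which satisfies no polynomial identity.

Let $f_j$ be the homogeneous component of $f$ of degree $j$. If $f_j\ne0$, let $r_j$ be the $\hbar$-adic order of $f_j(u_1,\dots,u_d)$. Put $s=\min r_j/j$, the minimum taken over $j\ge1$ with $f_j\ne0$, and define
$$\iota\colon F\to\mathcal D,\qquad \iota(x_i)=\hbar^{-s}u_i .$$
Components of different degrees cannot cancel, since their coefficients have different degrees in $\mathcal J$. So $\iota$ is injective, and
$$\iota(f)=\bar f+(\text{positive powers of }\hbar),\qquad \bar f\in\mathcal J\text{ nonconstant}.$$

\begin{prop}\label{prop:trace}
Let $g\in\BC(\la)$. If $\tr(g(f)\,df)=0$ on $X_n$ for infinitely many $n$, then $g$ is constant.
\end{prop}

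\begin{proof}
Assume $g\ne0$, and fix $i$ such that some $u_i^\beta$ occurs in $\bar f$. In the notation of \eqref{eq:L}, the hypothesis gives
\begin{equation}\label{eq:cyc}
\sum_jb_{ij}\,g(f)\,a_{ij}=0
\end{equation}
for matrices of infinitely many sizes, wherever $g(f)$ is defined. By adding direct summands we get it for all sizes. A rational identity of all complex matrix algebras holds in the free skew field, and therefore in every division algebra over $\BC$, wherever it is defined (\cite{Am}, \cite{Co}). So \eqref{eq:cyc} holds in $\mathcal D$ after applying $\iota$, which we now omit from the notation.

Let $\nabla$ be the derivation of $\mathcal Q$ which sends $u_i^\beta$ to $w^\beta$ and kills the other variables. It is also a derivation of $\mathcal D$. Modulo commutators,
$$g(f)*\nabla f=\hbar^{-s}\sum_jg(f)*a_{ij}*w*b_{ij}\equiv\hbar^{-s}\Bigl(\sum_jb_{ij}*g(f)*a_{ij}\Bigr)*w=0 .$$
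Hence the constant term $g(\bar f)\,\nabla\bar f$ is a divergence. The Euler operator $\sum_\beta(-\partial)^\beta\circ\partial/\partial w^\beta$ kills divergences, so
\begin{equation}\label{eq:euler}
\sum_\beta(-\partial)^\beta\Bigl(g(\bar f)\,\frac{\partial\bar f}{\partial u_i^\beta}\Bigr)=0 .
\end{equation}

Let $\gamma$ be the lexicographically largest index such that $z=u_i^\gamma$ occurs in $\bar f$, and put $G=g(\bar f)\,\partial\bar f/\partial z\ne0$. If $\gamma=0$, then \eqref{eq:euler} reads $G=0$, which is absurd. Otherwise the variable $u_i^{2\gamma}$ can occur only in the term $\beta=\gamma$ of \eqref{eq:euler}, and its coefficient there is $\pm\partial G/\partial z$. So $G$ does not depend on $z$.

View $\bar f$ as a nonconstant polynomial in $z$ over an algebraically closed field containing the other variables. A pole $\mu\in\BC$ of $g$ would produce a pole of $G$ at each root of $\bar f-\mu$. So $g$ is a polynomial. The degree of $G$ in $z$ is then at least $\deg g$, whence $\deg g=0$.
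\end{proof}

\begin{prop}\label{prop:mult}
The polynomial $f$ has at most one multiple value. Moreover, suppose that each class of atoms occurs in a product $\prod_\al(f-\al)^{e_\al}$ with multiplicity divisible by $t$. Then $t$ divides $e_\al$ for all $\al$ but at most one.
\end{prop}

\begin{proof}
Every invertible matrix over $F$ is a product of elementary matrices and diagonal matrices with entries in $\BC^*$ \cite{Co}. Composing the Dieudonn\'e determinant over $\mathcal D$ with $\sigma$, we see that for stably associated atoms $\phi,\phi'$ the elements $\sigma(\iota\phi),\sigma(\iota\phi')\in\mathcal J$ are proportional over $\BC$.

Under the hypothesis of the second assertion, $\prod(\bar f-\al)^{e_\al}$ is therefore a $t$-th power in $\mathcal J$. The polynomials $\bar f-\al$ are pairwise coprime. So $\bar f-\al$ is a proper power whenever $t\nmid e_\al$. For the same reason, $\bar f-\al$ is a proper power whenever $\al$ is a multiple value.

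It remains to note that this happens for at most one $\al$. Restrict $\bar f$ to a line on which it has degree $m\ge1$. Each such $\al$ accounts for at least $m/2$ zeros of the derivative, counted with multiplicity, and there are only $m-1$.
\end{proof}

\section{Lie polynomials}\label{sec:lie}

When the trace is constant, direct sums no longer dominate the space of spectra, and Step 3 is not available. We show instead that the critical locus is small, and apply a connectedness theorem in the manner of Gaffney and Lazarsfeld \cite{GL}.

\begin{prop}\label{prop:codim}
Let $f\in F$ be a homogeneous atom which is a sum of commutators. For all large $n$, the critical locus of $f\colon X_n\to\fsl_n(\BC)$ has codimension at least two.
\end{prop}

An atom is not composite, so Steps 1 and 2 apply to $f$. By homogeneity, the polynomials $f-\la$ with $\la\ne0$ differ only by a rescaling. Hence we can fix $l\ge r+2$ such that for all $m\ge l$ the polynomials $\det(f-\la)$, $\la\in\BC$, are irreducible on $X_m$, and $f\colon X_m\to\fsl_m(\BC)$ is dominant. A point $V$ is noncritical precisely when $C(V)$ consists of scalars. The polynomial $\partial_\la\det(f-\la)$ is nonzero by dominance, and has smaller degree than $\det(f-\la)$. So $\la$ is a simple eigenvalue of a general point of $H_\la$.

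Let $V,V'$ have no common eigenvalue, and let $\xi,\xi'$ commute with $f(V),f(V')$. Put $\wt V=\blk{V}{\de}{0}{V'}$. There is a unique $\wt\xi=\blk{\xi}{\eta}{0}{\xi'}$ commuting with $f(\wt V)$; it is given by
\begin{equation}\label{eq:syl}
f(V)\eta-\eta f(V')=\xi L_{V,V'}(\de)-L_{V,V'}(\de)\xi' .
\end{equation}
Define
$$Q_{V,V'}(\xi,\xi';\de,\de')=\tr\Bigl(\wt\xi\,L_{\wt V,\wt V}\blk{0}{0}{\de'}{0}\Bigr).$$
This is linear in $(\xi,\xi')$, and it vanishes for $\xi=1$, $\xi'=1$ because $\tr f=0$. It equals $\tr(\eta L_{V',V}(\de'))$ plus a polynomial in $V,V',\xi,\xi',\de,\de'$.

\begin{lemma}\label{lem:Q}
Let $V$ be arbitrary, let $\xi\ne0$ commute with $f(V)$, and let $m\ge2l$. Then $Q_{V,V'}(\xi,0;\de,\de')\ne0$ for general $V'\in X_m$, $\de$, $\de'$.
\end{lemma}

\begin{proof}
Choose an eigenvalue $\la$ of $V$ whose spectral projection $P$ satisfies $P\xi\ne0$. Put $N=(f(V)-\la)P$, and let $j$ be maximal with $T=N^jP\xi\ne0$.

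By Lemma \ref{lem:level}(b), for general $V_1\in H_\la\subset X_l$, with right eigenvector $u_1$, there is $\de_1$ such that $u=TL_{V,V_1}(\de_1)u_1\ne0$. Next take a general $V_2\in H_\la\subset X_{m-l}$, with left eigenvector $v_2$. By the same lemma, $v_2L_{V_2,V}(\de_2')u\ne0$ for some $\de_2'$. Also, for suitable $\de_0$, the value of $f$ at $V'=\blk{V_1}{\de_0}{0}{V_2}$ has a Jordan block of size two at $\la$. Its nilpotent part $N'$ is a nonzero multiple of the product of the column $(u_1,0)$ and the row $(0,v_2)$. By Lemma \ref{lem:level}(a), the tuples $V$ and $V'$ share no other eigenvalue.

Perturb $V_1$ and $V_2$ so that their eigenvalues at $\la$ both move to a nearby value $\la'$. Expand the solution of \eqref{eq:syl}, with $\xi'=0$, in powers of $(\la-\la')^{-1}$. As the perturbation tends to zero, we get
$$(\la-\la')^{j+2}Q_{V,V'}(\xi,0;\de,\de')\longrightarrow\pm(j+1)\tr\bigl(T\,L_{V,V'}(\de)\,N'\,L_{V',V}(\de')\bigr).$$
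If $\de$ extends $\de_1$ and $\de'$ extends $\de_2'$, the limit is a nonzero multiple of $v_2L_{V_2,V}(\de_2')u$. So $Q$ does not vanish identically.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:codim}$]
Suppose that the critical locus contains an irreducible hypersurface $\theta=0$. The polynomial $\theta$ is homogeneous and invariant under conjugation. So its value at a block triangular tuple depends only on the diagonal blocks.

Write $n$ as a sum of at least $64l^2+3$ integers from the interval $[2l,4l)$. On the space of block diagonal tuples with these block sizes, $\theta$ vanishes at the origin, and hence on some irreducible hypersurface $\mathcal E$. We choose a point of $\mathcal E$ and call its blocks $V,V_0,V_1,\dots,V_t$, as follows.

{\bf Case 1.} The equation of $\mathcal E$ involves at least three blocks. Take a general point of $\mathcal E$. Then each pair of its blocks is a general pair.

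{\bf Case 2.} The equation involves at most two blocks. Fix a zero of it, merge these blocks into one block $V$ of size less than $8l$, and choose the other blocks to be general. Here $t\ge64l^2$.

In both cases the spectra of the blocks are pairwise disjoint, and each $C(V_i)$ consists of scalars. Consider
$$\wt V=\begin{pmatrix}V\oplus V_0&*\\0&V_1\oplus\dots\oplus V_t\end{pmatrix},$$
where general tuples $\de_i$ join $V$ to $V_i$, and general tuples $\epsilon_i$ join $V_0$ to $V_i$. Then $\theta(\wt V)=0$. We show that $\wt V$ is nevertheless noncritical.

An element of $C(\wt V)$ commutes with $f(\wt V)$. So it is block triangular and is determined by its diagonal blocks, which are $\xi\in C(V)$ and scalars $\mu_0,\dots,\mu_t$. Varying the lower left blocks, we obtain for $1\le i\le t$
$$(\mu_0-\mu_i)\,Q_{V_0,V_i}(1,0;\epsilon_i,\,\cdot\,)=0,\qquad Q_{V,V_i}(\xi-\mu_i,0;\de_i,\,\cdot\,)=0 .$$
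By Lemma \ref{lem:Q}, the first equations give $\mu_i=\mu_0$ for all $i$. In Case 1 the matrix $\xi$ is scalar, and the second equations give $\xi=\mu_0$ in the same way. In Case 2 they are linear conditions on $\xi-\mu_0$, which lies in the centralizer of $f(V)$, a space of dimension less than $64l^2$. By Lemma \ref{lem:Q}, each successive general pair $(V_i,\de_i)$ lowers the dimension of the space of solutions, as long as that space is nonzero. So again $\xi=\mu_0$. Thus $C(\wt V)$ consists of scalars, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:lie}$]
(a) Let $f_j$ be the homogeneous components of $f$. They are sums of commutators, so Proposition \ref{prop:codim} applies to $f_r$. Put $X=X_n\times\BA^1$ and $W=\fsl_n(\BC)\times\BA^1$, and consider
$$\Phi\colon X\to W,\qquad\Phi(x,t)=\Bigl(\sum_jt^{r-j}f_j(x),\;t\Bigr).$$
This map is homogeneous if the coordinates on $\fsl_n$ are given degree $r$. Its critical locus is a closed cone, whose section by $t=0$ is the critical locus of $f_r$. So it has codimension at least two.

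Let $Z$ be the normalization of $W$ in the algebraic closure of $\BC(W)$ in $\BC(X)$. It is a normal affine cone, and $\Phi=\pi\circ\psi$ with $\psi\colon X\to Z$ and $\pi\colon Z\to W$ finite. If $x$ is noncritical, a local analytic section of $\Phi$ gives a local section of $\pi$ through $\psi(x)$. Since $Z$ is normal, $\pi$ is then \'etale at $\psi(x)$.

Grothendieck's connectedness theorem \cite[Exp.~XIII]{Gr} says the following. If $R$ is a complete Noetherian local domain and $I$ is generated by $m$ nonunits, then $\Spec R/I$ cannot be disconnected by removing a closed subset of dimension less than $\dim R-m-1$. Apply it at the vertex of the normal cone $Z\times X$, in which $Z\times_WX$ is defined by $\dim W$ equations. We find that $Z\times_WX$ cannot be disconnected at the vertex by removing a closed subset of dimension less than $\dim X-1$.

The graph of $\psi$ is one component of $Z\times_WX$. If $\deg\pi>1$, there are other components. They are cones of dimension $\dim X$, and they meet the graph only over the critical locus of $\Phi$. This is impossible, so $\deg\pi=1$.

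Hence the general fibre of $\Phi$ is irreducible. By homogeneity the same holds for $f\colon X_n\to\fsl_n(\BC)$. The assertion follows from the Lang--Weil estimate, as in the proof of Corollary \ref{cor:law}.

(b) View $F$ as the enveloping algebra of the free Lie algebra. The graded ring of the Poincar\'e--Birkhoff--Witt filtration is a polynomial ring, and a nonzero Lie element plus a constant has degree one in this filtration. Such an element is therefore an atom. This applies to $f_r$ and to all $f-\al$.

Let $\ell$ be the linear part of $f$. For scalars $t_i$ we have $f(x_1+t_1,\dots,x_d+t_d)=f(x)+\ell(t)$. Also, $M_n(\BF_q)=\fsl_n(\BF_q)\oplus\BF_q$ when $p\nmid n$. If $\ell=0$, then $f$ is a sum of commutators and the assertion follows from (a). If $\ell\ne0$, then $f$ satisfies condition (c) of Theorem \ref{th:crit}. For large $p$, its distribution on $M_n(\BF_q)$ is the product of its distribution on $\fsl_n(\BF_q)$ and the uniform distribution on the scalars, and the assertion follows again.
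\end{proof}

\section{Concluding remarks}

Neither restriction in Theorem \ref{th:crit} can be dropped.
\begin{itemize}
\item[(i)] The bound $N$ must depend on $f$. If $s_{2n}$ is the standard polynomial and $z$ is a new variable, then $s_{2n}z$ satisfies (c) by Example \ref{ex}, but vanishes on $M_n$ by the Amitsur--Levitzki theorem. Our results say nothing about sizes that are small compared with $f$, in particular about $2\times2$ matrices, and the proof gives no explicit value of $N$.
\item[(ii)] Finitely many primes must be excluded. The polynomial $f=x^p-x+yz-zy$ satisfies (c), but in characteristic $p$ we have $\tr f=(\tr x)^p-\tr x$. So $f$ is not $p$-equidistributed. A criterion for a given small $p$ would have to include such Artin--Schreier obstructions.
\end{itemize}

For equidistribution on $\fsl_n$, we have not treated sums of commutators whose leading part is reducible. They are dominant for large $n$, by \eqref{eq:dom} applied to the inner polynomial of a decomposition together with Proposition \ref{prop:trace}, which shows that they cannot be composite. Their critical locus, however, may contain a hypersurface, such as $\det x=0$ for $x(xy-yx)x$. We expect that this does not affect the answer.

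\begin{conj}
Every nonzero sum of commutators with integer coefficients is $p$-equidistributed as a map $M_n(\BF_q)^d\to\fsl_n(\BF_q)$, for every large $n$ and all but finitely many $p$.
\end{conj}

\end{document}
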